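# Exact Total Variation asymptotics for nonlinear functionals of random hyperspherical harmonics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T_\ell$ be the Gaussian Laplace eigenfunction of degree $\ell$ on the sphere $\mathbb S^d$, $d\ge2$. We study the statistics
$$X_\ell=\int_{\mathbb S^d}\varphi(T_\ell(x))\,dx,\qquad \tilde X_\ell=\frac{X_\ell-\mathbb E[X_\ell]}{\sqrt{\operatorname{Var}(X_\ell)}}$$
in the high energy limit $\ell\to\infty$. The choice $\varphi=\mathbf 1_{[u,\infty)}$ gives the excursion volume at level $u$. When the second Hermite coefficient $b_2$ of $\varphi$ is nonzero, the second Wiener chaos dominates and $\tilde X_\ell$ converges in law to a standard Gaussian variable $Z$. Our aim is to find the exact speed of this convergence.

The Central Limit Theorem for the excursion area on $\mathbb S^2$ is due to Marinucci and Wigman [MW]. Marinucci and Rossi [MR, Theorems 1.6 and 1.7] obtained the rate $O(\ell^{-(d-1)/2})$ in Total Variation for polynomial $\varphi$, and the rate $O(\ell^{-1/2})$ in Wasserstein distance for square integrable $\varphi$. For infinite chaos expansions, the best Total Variation bound known to us is
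$$d_{TV}(\tilde X_\ell,Z)=O_\varepsilon\big(\ell^{-(1-\varepsilon)/2}\big).\tag{1.1}$$
It was proved by Caramellino, Giorgio and Rossi [CGR], and is Theorem 4.1.1 of the thesis [Gi]. It requires Malliavin derivatives of all orders with all moments, and so excludes the excursion volume.

Several related results are available. Exact Berry–Esseen asymptotics on Wiener space go back to [NP09], and Edgeworth expansions in Total Variation on finite sums of chaoses are given in [Man]. Maini, Rossi and Zheng [MRZ] and Maini [Mai] showed that spatial integration can make excursion volumes Malliavin differentiable. Grotto [Gr] gives qualitative Total Variation limit theorems for Berry's model.

We prove that, with $n\asymp\ell^{d-1}$ the dimension of the eigenspace,
$$\sqrt n\;d_{TV}(\tilde X_\ell,Z)\longrightarrow\frac{1+4e^{-3/2}}{12\sqrt\pi}\,\frac{|4b_2+3b_4|}{|b_2|}.$$
No smoothness of $\varphi$ is needed. For $d=2,3$ the limit holds for every square integrable $\varphi$ with $b_2\neq0$. For $d\ge4$ it holds when $\varphi(Z)$ has a moment of order $(3d-1)/(d+1)$. This order cannot be lowered, and under every weaker $L^p$ assumption, $p\ge2$, we find the optimal rate up to a power of $\log\ell$.

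The proof has two parts. We first integrate by parts along the norm of the eigenfunction, whose role in these statistics is analysed in [GMPPS]. For this we use a Stein equation with an extra parameter, an idea of Pimentel [Pi] and Tudor [Tu]. This reduces the problem to comparing the higher chaoses with a Gaussian variable against *smooth* test functions. We make that comparison through an interpolation in the spirit of second order Poincaré inequalities [Ch, Vi] and a new three-point estimate.

**Notation.** The variable $Z$ has law $\nu=\mathcal N(0,1)$ and is independent of everything else. We write $\|\cdot\|_p$ for the norms of both $L^p(\nu)$ and $L^p(\mathbb P)$, and $p'=p/(p-1)$. The constants $C,c>0$ do not depend on $\ell$, which is always large. The symbols $D$, $L$, $P_t$ denote the Malliavin derivative and the Ornstein–Uhlenbeck generator and semigroup. Standard Gaussian analysis is used as in [NP12].

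## 2. Random hyperspherical harmonics

### 2.1 Statistics and chaos expansion

We normalize $dx$ to be a probability measure, which leaves $\tilde X_\ell$ unchanged. The $\ell$-th eigenspace has dimension $n\sim2\ell^{d-1}/(d-1)!$. Choose an orthonormal basis $(Y_m)_{m\le n}$ of it and put $e(x)=n^{-1/2}(Y_m(x))_{m\le n}$. Then $T(x)=T_\ell(x)=\langle a,e(x)\rangle$, where $a$ is a standard Gaussian vector in $\mathbb R^n$. We have
$$\int e\otimes e\,dx=\frac{I}{n},\qquad G(x,y):=\langle e(x),e(y)\rangle=G_{\ell;d}(\langle x,y\rangle),$$
where $G_{\ell;d}$ is the Gegenbauer polynomial normalized by $G_{\ell;d}(1)=1$.

For $\psi\in L^2(\nu)$, let $b_q(\psi)=\mathbb E[\psi(Z)H_q(Z)]$ and $c_q(\psi)=b_q(\psi)/\sqrt{q!}$. We omit the argument when $\psi=\varphi$. Set
$$J_q=\frac1{\sqrt{q!}}\int H_q(T(x))\,dx,\qquad m_q=\mathbb E[J_q^2]=\int G(x,y)^q\,dy,\qquad S=\frac{|a|^2-n}{\sqrt{2n}}.$$
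Then $J_1=0$, $J_2=S/\sqrt n$ and $m_2=1/n$. The higher chaoses are collected in
$$V(\psi):=\sqrt n\sum_{q\ge3}c_q(\psi)J_q=\sqrt n\int\big(\psi(T(x))-c_0(\psi)\big)dx-c_2(\psi)S.\tag{2.1}$$

### 2.2 Estimates for Gegenbauer polynomials

Since $T(-x)=\pm T(x)$, we use the pseudo-distance
$$r(x,y)=\ell\min\{\operatorname{dist}(x,y),\operatorname{dist}(x,-y)\}.$$
A ball of radius $R$ for $r$ has measure at most $C(R/\ell)^d$.

**Lemma 2.1.** *With $r=r(x,y)$ and constants depending only on $d$:*

1. $|G(x,y)|+\ell^{-1}|\nabla_yG(x,y)|\le C(1+r)^{-(d-1)/2}$;
2. $|G(x,y)|\le1-c\min(1,r^2)$;
3. $\int|G(x,y)|^qdy\le C\ell^{-d}q^{-d/2}$ *for every integer $q$ with $q(d-1)>2d$.*

**Proof.** The bound on $G$ in (1) is [Sz, Theorem 7.32.2]. The gradient bound follows from it and from $G'_{\ell;d}=\frac{\ell(\ell+d-1)}dG_{\ell-1;d+2}$.

By [Sz, (4.9.19)], $G_{\ell;d}(\cos\theta)=\sum_{|j|\le\ell}w_j\cos j\theta$ with $w_j\ge0$ and $\sum w_j=1$. Moreover $\sum j^2w_j=G'_{\ell;d}(1)\ge\ell^2/d$. Hence
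$$0<G_{\ell;d}(\cos\theta)\le1-c\ell^2\theta^2\qquad\text{for }\ell\theta\le1.$$
By the Mehler–Heine formula [Sz, Theorem 8.1.1], $G_{\ell;d}(\cos(r/\ell))\to\mathbb E\cos(r\xi)$ locally uniformly, where $\xi$ is a coordinate of a uniform point of $\mathbb S^{d-1}$. The limit has modulus less than $1$ for $r>0$. Together with (1), which handles large $r$, this proves (2).

For (3), use $|G|^q\le e^{-cqr^2}$ when $r\le1$. When $r>1$, use $|G|^q\le(1-c)^{q-q_0}|G|^{q_0}$ and (1), where $q_0$ is the least admissible integer. ∎

For $d=2,3$ we also have $m_3=O(\ell^{-d})$. This is [MR, Proposition 1.1 and the discussion following it] for even $\ell$, and $m_3=0$ for odd $\ell$. For $d=2$, part (1) gives $m_4=O(\ell^{-2}\log\ell)$. Therefore
$$m_q\le C\ell^{-d}q^{-d/2}\quad(q\ge3),\qquad\text{with an extra factor }\log\ell\text{ if }(d,q)=(2,4).\tag{2.2}$$
As in [MRZ, Mai], the decay in $q$ implies that $V(\psi)\in\mathbb D^{1,2}$ for every $\psi\in L^2(\nu)$. Indeed,
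$$\mathbb E[V(\psi)^2]\le\mathbb E|DV(\psi)|^2=n\sum_{q\ge3}q\,c_q(\psi)^2m_q\le C\ell^{-1}\|\psi\|_2^2,\tag{2.3}$$
with an extra factor $\log\ell$ if $d=2$.

**Lemma 2.2.** *For every $\eta\in(0,1)$ there is $R$ with the following property. If $r(x,y)>R$ and $r(x,y')>R$, then $T(x)$ has correlation at most $\eta$ with every linear combination of $T(y)$ and $T(y')$. Consequently, for $\theta\ge1$ and Borel functions $u,w$,*
$$\|u(T(x))\,w(T(y),T(y'))\|_\theta\le\|u\|_{\theta(1+\eta)}\,\|w(T(y),T(y'))\|_{\theta(1+\eta)}.\tag{2.4}$$

**Proof.** Replacing $y'$ by $-y'$ if needed, assume $r(y,y')=\ell\operatorname{dist}(y,y')$. The variables $T(y)\pm T(y')$ are orthogonal, with variances $2(1\pm G(y,y'))$.

If $r(y,y')>1$, both variances are bounded below. If $r(y,y')\le1$, the first is at least $2$ and the second is at least $c\,r(y,y')^2$. In this case the gradient bound gives
$$|G(x,y)-G(x,y')|\le C\,r(y,y')R^{-(d-1)/2}.$$
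So in all cases both correlations with $T(x)$ are $O(R^{-(d-1)/2})$, which proves the first claim.

Conditioning $|u(T(x))|^\theta$ on $(T(y),T(y'))$ applies a Mehler operator with parameter at most $\eta$. By hypercontractivity this operator is a contraction from $L^{1+\eta}$ to $L^{1+1/\eta}$. Hölder's inequality now gives (2.4). ∎

## 3. Main results

Define the critical exponent
$$p_d=\max\Big\{2,\frac{3d-1}{d+1}\Big\}.$$
Thus $p_2=p_3=2$, $p_4=11/5$, and $p_d<3$ for every $d$.

**Assumption 3.1.** We have $b_2\ne0$ and $\varphi\in L^p(\nu)$ for some $p\in[2,p_d]$.

Put
$$\alpha=\min\Big\{\frac{d-1}2,\ \frac{p(d+1)}2-d\Big\},\qquad\kappa=\frac{4b_2+3b_4}{\sqrt2\,|b_2|}.$$
Note that $\alpha=(d-1)/2$ exactly when $p=p_d$. Let $\mathcal G$ be the class of functions that are either Borel and bounded by $1$, or $1$-Lipschitz.

**Theorem 3.2.** *Under Assumption 3.1, as $\ell\to\infty$,*
$$\sup_{g\in\mathcal G}\Big|\mathbb E[g(\tilde X_\ell)]-\mathbb E[g(Z)]-\frac{\kappa}{6\sqrt n}\mathbb E[H_3(Z)g(Z)]\Big|=o(\ell^{-\alpha}).$$

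**Corollary 3.3.** *Let $\varphi\in L^{p_d}(\nu)$ with $b_2\ne0$, and put $B=|4b_2+3b_4|/|b_2|$. In the Total Variation, Wasserstein and Kolmogorov distances between $\tilde X_\ell$ and $Z$,*
$$\sqrt n\,d_{TV}\to\frac{1+4e^{-3/2}}{12\sqrt\pi}B,\qquad\sqrt n\,d_W\to\frac{B}{3\sqrt{\pi e}},\qquad\sqrt n\,d_K\to\frac{B}{12\sqrt\pi}.$$
*For the excursion volume at any level $u\ne0$, in any dimension, this holds with $B=|3u^2-5|$.*

For $p<p_d$, Theorem 3.2 gives $d_{TV}(\tilde X_\ell,Z)=o(\ell^{-\alpha})$. The next result shows that both this exponent and the threshold $p_d$ are optimal.

**Theorem 3.4.** *Let $d\ge4$ and $2\le p<p_d$. There are $\varphi\in L^p(\nu)$ with $b_2\ne0$ and $c>0$ such that, for infinitely many even $\ell$,*
$$d_{TV}(\tilde X_\ell,Z)\ge d_K(\tilde X_\ell,Z)\ge c\,\ell^{-\alpha}(\log\ell)^{-2d-3}.$$

**Remark 3.5.** Every function covered by (1.1) has all moments, so Corollary 3.3 applies to it. Under square integrability alone, the rate is $O(\ell^{-1/2})$ for $d=2$ and $O(\ell^{-1})$ for $d\ge3$. When $4b_2+3b_4=0$, Corollary 3.3 gives $o(n^{-1/2})$ and we do not determine the exact order. As in [CGR], the case $b_2=0$ is not treated.

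## 4. Proofs of the main results

### 4.1 On the proofs

Dividing $\varphi$ by $c_2$ multiplies both $\tilde X_\ell$ and $\kappa$ by the sign of $b_2$. In proving Theorem 3.2 we may therefore assume $c_2=1$. With $V=V(\varphi)$ and $\sigma=\|V\|_2$,
$$\tilde X_\ell=\frac{S+V}{\sqrt{1+\sigma^2}},$$
and $\sigma\to0$ by (2.3). Write $\bar g(v)=\mathbb E[g(Z+v)]$. Our first proposition replaces $S$ by an independent Gaussian variable.

**Proposition 4.1.** *For every $\varphi\in L^2(\nu)$ with $c_2=1$, uniformly in $g\in\mathcal G$,*
$$\mathbb E[g(S+V)]=\mathbb E[\bar g(V)]+\frac\kappa{6\sqrt n}\mathbb E[H_3(Z)g(Z)]+o(n^{-1/2}).$$

For a centered $F\in L^2(\mathbb P)$, let $\Delta(F)$ be the supremum of $|\mathbb Ef(F)-\mathbb Ef(\|F\|_2Z)|$ over all $f\in C^3$ with $|f'|,|f''|,|f'''|\le1$.

**Proposition 4.2.** *Under Assumption 3.1, $\Delta(V)=o(\ell^{-\alpha})$.*

These propositions are proved in Sections 5 and 6.

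### 4.2 Proof of Theorem 3.2 and Corollary 3.3

Apply Proposition 4.1 to $g_\sigma=g(\cdot/\sqrt{1+\sigma^2})$, which belongs to $\mathcal G$. The first three derivatives of $\bar g_\sigma$ are bounded by an absolute constant. Proposition 4.2 therefore gives
$$\mathbb E[\bar g_\sigma(V)]=\mathbb E[\bar g_\sigma(\sigma Z)]+o(\ell^{-\alpha})=\mathbb E[g(Z)]+o(\ell^{-\alpha}).$$
A change of variables shows that $\mathbb E[H_3(Z)(g_\sigma-g)(Z)]\to0$ uniformly on $\mathcal G$. This proves Theorem 3.2.

For the corollary, we take suprema over the three classes of test functions, using $\mathbb E[H_3g]=\mathbb E[H_2g']$ in the Lipschitz case. The constants come from
$$\tfrac12\mathbb E|H_3(Z)|=\frac{1+4e^{-3/2}}{\sqrt{2\pi}},\qquad\mathbb E|H_2(Z)|=\frac4{\sqrt{2\pi e}},\qquad\sup_z\big|\mathbb E[H_3(Z)\mathbf 1_{Z\le z}]\big|=\frac1{\sqrt{2\pi}}.$$
For $\varphi=\mathbf 1_{[u,\infty)}$ we have $b_q=H_{q-1}(u)e^{-u^2/2}/\sqrt{2\pi}$, so $b_4/b_2=u^2-3$. ∎

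### 4.3 Proof of Theorem 3.4

We first show that, for $M\ge2$,
$$\mathbb P(\sup|T|>M)\le C\ell^dM^{2d}\,\mathbb P(|Z|>M).\tag{4.1}$$
On each great circle $T$ is a trigonometric polynomial of degree at most $\ell$, so Bernstein's inequality gives $|\nabla T|\le\ell\sup|T|$. If $\sup|T|>M$, it follows that $|T|>M-1/M$ on a geodesic ball of radius $1/(\ell M^2)$. Apply Markov's inequality to the volume of $\{|T|>M-1/M\}$. Since $\mathbb P(|Z|>M-1/M)\le C\,\mathbb P(|Z|>M)$, we get (4.1).

We shall choose large even integers $\ell_1<\ell_2<\cdots$ with $\lambda_k:=\log\ell_k\ge2^{kp}$. Define
$$A_k=\ell_k^{(d+1)/2}\lambda_k^{d+1},\qquad\varepsilon_k=A_k^{-p}\lambda_k^{-1},\qquad\mathbb P(|Z|>M_k)=\varepsilon_k,$$
$$\varphi(z)=H_2(z)+\sum_{k\ge1}A_k\mathbf 1_{\{|z|>M_k\}}.$$
The $k$-th term has $L^p$ norm at most $2^{-k}$, so $\varphi\in L^p(\nu)$. Also $M_k$ is increasing, $4\le M_k^2\le C\lambda_k$, and $b_2\ge2$.

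Fix $k$ and take $\ell=\ell_k$. Let $X'$ be the statistic obtained by keeping only $H_2$ and the terms of index less than $k$. Put
$$\delta_k=\ell_k^d\lambda_k^{d+1}\varepsilon_k=\ell_k^{-\alpha}\lambda_k^{-(d+1)(p-1)-1}.$$
By (4.1), $X_\ell=X'$ outside an event of probability at most $C\delta_k/\lambda_k$. Moreover $\mathbb EX_\ell\ge\mathbb EX'+A_k\varepsilon_k$.

The function defining $X'$ has all moments and does not depend on $\ell_k$. Since $\alpha<(d-1)/2$, Corollary 3.3 and (2.3) let us choose $\ell_k$ so large that
$$d_{TV}(\tilde X',Z)\le\delta_k/\lambda_k,\qquad\operatorname{Var}(X')\le C/n,$$
with $C$ independent of $k$. As $\sqrt n\,A_k\varepsilon_k\ge c\delta_k$, we obtain
$$\mathbb P(\tilde X_\ell\le0)\ge\mathbb P(\tilde X'\le c\delta_k)-C\delta_k/\lambda_k\ge\tfrac12+c'\delta_k-C'\delta_k/\lambda_k.$$
Since $p<3$, this proves the theorem. ∎

## 5. The radial Stein argument

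For $F\in\mathbb D^{1,2}$, define the radial derivative $\mathcal DF=\langle a,DF\rangle/\sqrt{2n}$. Gaussian integration by parts and the Cauchy–Schwarz inequality give
$$\mathbb E[SF]=\mathbb E[\mathcal DF],\qquad\|\mathcal DF\|_1^2\le\tfrac12\mathbb E|DF|^2.\tag{5.1}$$
Note that $\mathcal DS=1+\sqrt{2/n}\,S$. Put $\beta=b_4/(2b_2)$, which equals $\sqrt3\,c_4$ because $c_2=1$.

**Lemma 5.1.** *We have $\mathcal DV=\beta\sqrt{2/n}\,S+\mathcal R$, where $\|\mathcal R\|_1=o(n^{-1/2})$.*

**Proof.** The identity $zH_q'=qH_q+q(q-1)H_{q-2}$ yields
$$\mathcal D(\sqrt nJ_q)=\tfrac1{\sqrt2}\big(qJ_q+\sqrt{q(q-1)}\,J_{q-2}\big).$$
We use this for $3\le q\le n$. The term containing $J_1$ vanishes, and the term containing $J_2$ contributes $\beta\sqrt{2/n}\,S$ to $\mathcal DV$. For the chaoses of order $q>n$ we use the inequality in (5.1). By (2.2),
$$\begin{aligned}n\|\mathcal R\|_1^2&\le Cn\Big(\sum_{3\le q\le n}q^2c_q^2m_q+\sum_{5\le q\le n}q^2c_q^2m_{q-2}+n\sum_{q>n}qc_q^2m_q\Big)\\&\le C\frac{\log\ell}\ell+C\sum_{q\ge3}c_q^2\,\frac{q^{1-d/2}\min(q,n)}{\ell}.\end{aligned}$$
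The weight of $c_q^2$ tends to $0$ for each fixed $q$. It is at most $n/\ell$ if $d=2$, at most $\sqrt n/\ell$ if $d=3$, and at most $1/\ell$ if $d\ge4$. So it is uniformly bounded, and dominated convergence concludes the proof. ∎

**Proof of Proposition 4.1.** By approximation, we may assume that $g$ is smooth with bounded derivatives. Let
$$\mathcal Uk(x)=e^{x^2/2}\int_{-\infty}^x\big(k(y)-\mathbb Ek(Z)\big)e^{-y^2/2}dy$$
be the solution of Stein's equation $(\mathcal Uk)'-x\,\mathcal Uk=k-\mathbb Ek(Z)$. We use the classical bounds [CGS, Lemma 2.4]
$$\|\mathcal Uk\|_\infty+\|(\mathcal Uk)'\|_\infty\le C\|k\|_\infty,\qquad\|(\mathcal Uk)'\|_\infty+\|(\mathcal Uk)''\|_\infty\le C\|k'\|_\infty.$$
Set $f(x,v)=\mathcal U[g(\cdot+v)](x)$ and $\Psi=\partial_xf+\beta\,\partial_vf$.

*Step 1: regularity of $\Psi$.* Suppose first that $|g|\le1$. Differentiating Stein's equation gives $\mathcal U(k')=(\mathcal Uk)'-\mathcal U^2k$. Therefore
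$$\partial_vf=\partial_xf-\mathcal Uf,\qquad\partial_xf=g(x+v)-\bar g(v)+xf,$$
where $\mathcal U$ acts in the variable $x$. It follows that $f$, $\mathcal Uf$ and their gradients are uniformly bounded. Hence
$$\Psi(x,v)=(1+\beta)g(x+v)+k(x,v),\qquad|k|\le C,\quad|\nabla k|\le C(1+|x|).\tag{5.2}$$

If instead $|g'|\le1$, then $\partial_vf$ is the solution associated with the bounded function $g'$. The case just treated and the classical bounds show that the first and second derivatives of $f$ are uniformly bounded. So (5.2) holds without its first term.

*Step 2: integration by parts.* By Stein's equation, (5.1) and Lemma 5.1,
$$\begin{aligned}\mathbb E[g(S+V)]-\mathbb E[\bar g(V)]&=\mathbb E[\partial_xf(S,V)-Sf(S,V)]\\&=-\sqrt{2/n}\;\mathbb E[S\,\Psi(S,V)]-\mathbb E[\mathcal R\,\partial_vf(S,V)].\end{aligned}\tag{5.3}$$
The last term is $o(n^{-1/2})$, uniformly in $g$.

*Step 3: the limit.* The right side of (5.3) is $O(n^{-1/2})$, and $\mathbb E[\bar g(V)]=\mathbb E[g(Z)]+O(\sigma)$. Thus $d_{TV}(S+V,Z)\to0$. Since second moments are bounded, it follows that, uniformly over $|g|\le1$,
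$$\mathbb E[S\,g(S+V)]=\mathbb E[(S+V)g(S+V)]+O(\sigma)=\mathbb E[Zg(Z)]+o(1).$$
Next, $(S,V)$ converges in law to $(Z,0)$ and $\mathbb ES^2=1$. The functions $x\,k(x,v)$ from (5.2) are locally equicontinuous and bounded by $C|x|$. Their expectations therefore converge uniformly as well. We conclude that
$$\mathbb E[S\,\Psi(S,V)]=\mathbb E[Z\,\Psi(Z,0)]+o(1)\qquad\text{uniformly on }\mathcal G.$$

Multiplying Stein's equation by $H_{j+1}$ and integrating gives $\mathbb E[H_j\,\mathcal Uk]=-\mathbb E[H_{j+1}k]/(j+1)$. Hence
$$\mathbb E[Z\,\Psi(Z,0)]=\mathbb E[H_2\,\mathcal Ug]+\beta\,\mathbb E[H_1\,\mathcal U(g')]=-\Big(\frac13+\frac\beta2\Big)\mathbb E[H_3g].$$
Finally $\sqrt2\,(1/3+\beta/2)=\kappa/6$, and the proposition follows from (5.3). ∎

## 6. Gaussian approximation of the higher chaoses

### 6.1 Proof of Proposition 4.2 for $p=2$

If $d=2$, Taylor's formula gives $\Delta(V)\le\sigma^2=O(\ell^{-1}\log\ell)=o(\ell^{-1/2})$.

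If $d\ge3$, then $\alpha=1$, and Taylor's formula gives
$$\Delta(V)\le C\,\mathbb E[V^2\min(1,|V|)]+C\sigma^3.$$
The variables $\ell V^2$ are uniformly integrable. Indeed, for fixed $Q$, the projection of $\sqrt\ell\,V$ on the first $Q$ chaoses is bounded in $L^4$ by hypercontractivity. By (2.2), the rest has variance at most $C\sum_{q>Q}c_q^2$. Since $V\to0$ in probability, $\Delta(V)=o(\ell^{-1})$. ∎

From now on $2<p\le p_d$. Thus $d\ge4$, $p<3$ and $1<\alpha\le(d-1)/2$. By Lemma 2.1(3),
$$\int|G(x,y)|^3dy\le C\ell^{-d}.\tag{6.1}$$
Put $K=\ell^{(d+1)/2}$ and $K_0=K\ell^{-1/8}$. Then
$$\sqrt n\,K^{1-p}\asymp\ell^{-1}K^{2-p}\asymp n^{-1/2}\ell^{-2}K^{3-p}\asymp n^{3/2}\ell^{-2d}K^{3-p}\asymp\ell^{-\alpha}.\tag{6.2}$$
Since $(p-1)/8<1/4$, we can fix $\eta\in(0,1/8]$ so small that $s=(1+\eta)^2$ satisfies
$$s\le p/2,\qquad\sqrt n\,K_0^{1-p/s}\le C\ell^{-\alpha+1/4}.\tag{6.3}$$
Let $R$ be given by Lemma 2.2 for this $\eta$.

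We write $\psi^\sharp$ for $\psi$ minus its projections on $H_0,H_1,H_2$. Then $\|\psi^\sharp\|_\theta\le C\|\psi\|_\theta$ for $\theta\in[2,3]$. In the next three lemmas the constants depend only on $d$ and $p$.

### 6.2 A three-point estimate

**Lemma 6.1.** *Let $\psi=\psi^\sharp$ be smooth, with derivatives of polynomial growth, and put*
$$h(x)=n\int G(x,y)\,\psi'(T(y))\,dy.$$
*For every nonnegative $u\in L^3(\nu)$ and every $x$,*
$$\mathbb E[u(T(x))h(x)^2]\le C\big(\ell^{-1}\|u\|_2\|\psi\|_p^2+\ell^{-2}\|u\|_3\|\psi\|_3^2\big).$$

**Proof.** Fix $x$. Write $h(x)=h_0+h_1$, where $h_0$ is the integral over $\{r(x,y)\le R\}$ and $h_1$ is the integral over its complement.

*Step 1: the near part.* We claim that
$$\|h_0\|_2\le C\ell^{-1}\|\psi\|_2,\qquad\|h_0\|_3\le C\ell^{-1}\|\psi\|_3.\tag{6.4}$$
Define
$$A\chi=\ell^d\int_{r(x,y)\le R}G(x,y)\chi(T(y))\,dy,$$
so that $h_0=n\ell^{-d}A\psi'$. Clearly $\|A\chi\|_\infty\le C\|\chi\|_\infty$. Orthogonality of the chaoses and Lemma 2.1(3) give
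$$\|A\chi\|_2^2\le C\sum_{q\ge0}c_q(\chi)^2(1+q)^{-d/2},$$
where for $q\le2$ we use only the volume of the ball. Since $d\ge4$, the map $\psi\mapsto A\psi'$ is bounded on $L^2$. This is the first bound in (6.4).

For $0<t\le1$, consider the operator $\psi\mapsto A[(P_t\psi-P_{2t}\psi)']$. Its norm on $L^2$ is at most
$$C\sup_{q\ge1}q^{1/2-d/4}\min(1,qt)\le Ct^{1/2}.$$
By Mehler's formula, its norm on $L^\infty$ is at most $Ct^{-1/2}$. By the Riesz–Thorin theorem, its norm on $L^3$ is at most $Ct^{1/6}$.

The map $\psi\mapsto A[(P_1\psi)']$ is likewise bounded on $L^2$ and $L^\infty$, hence on $L^3$. Adding to it the operators above with $t=2^{-j}$, $j\ge1$, gives a telescoping series with sum $A\psi'$. This proves the second bound in (6.4). Hölder's inequality then yields
$$\mathbb E[u(T(x))h_0^2]\le C\ell^{-2}\|u\|_3\|\psi\|_3^2.$$

*Step 2: reduction of the far part to a covariance.* We have $h(x)=\sqrt n\,\langle DV(\psi),e(x)\rangle$, so $\int h^2dx=|DV(\psi)|^2$. Isotropy, (2.3) and (6.4) give $\mathbb Eh_1^2\le C\ell^{-1}\|\psi\|_2^2$. It remains to bound
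$$\operatorname{Cov}(u(T(x)),h_1^2)=n^2\iint_{r(x,y),\,r(x,y')>R}\rho_1\rho_2\,\Gamma\,dy\,dy'.\tag{6.5}$$
Here $(Z_0,Z_1,Z_2)=(T(x),T(y),T(y'))$, and
$$\rho_1=G(x,y),\quad\rho_2=G(x,y'),\quad\rho=G(y,y'),\quad\Gamma=\operatorname{Cov}\big(u(Z_0),\psi'(Z_1)\psi'(Z_2)\big).$$
Since $n\ell^{-d}\le C\ell^{-1}$, it suffices to bound the double integral by $Cn^{-1}\ell^{-d}\|u\|_2\|\psi\|_p^2$.

*Step 3: pairs with $r(y,y')>R$.* All three correlations are at most $1/8$ in modulus. The diagram formula gives
$$\Gamma=\sum_{\substack{i,j,k\ge0\\i+j\ge1}}\frac{\rho_1^i\rho_2^j\rho^k}{i!\,j!\,k!}\,b_{i+j}(u)\,b_{i+k+1}(\psi)\,b_{j+k+1}(\psi).$$
This identity extends from polynomials by continuity. Indeed, the covariance matrix has eigenvalues less than $2$, so the law of $(Z_0,Z_1,Z_2)$ has a square integrable density with respect to $\nu^{\otimes3}$.

We use $|b_m(\cdot)|\le\sqrt{m!}\,\|\cdot\|_2$ and $(i+j)!\le2^{i+j}i!\,j!$. They show that the general term has modulus at most
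$$|4\rho_1|^i|4\rho_2|^j|4\rho|^k\,\|u\|_2\|\psi\|_2^2.$$
Because $\psi=\psi^\sharp$, the term vanishes unless $i+k\ge2$ and $j+k\ge2$. Separating the cases $k=0$, $k=1$ and $k\ge2$, we get
$$|\Gamma|\le C\big(\rho_1^2\rho_2^2+|\rho_1\rho_2\rho|+(|\rho_1|+|\rho_2|)\rho^2\big)\|u\|_2\|\psi\|_2^2.$$

By (6.1), $\iint|\rho_1\rho_2|^3\le C\ell^{-2d}$. For the other terms, Hölder's inequality and (6.1) give
$$\int\big(\rho_2^2|\rho|+|\rho_2|\rho^2\big)dy'\le C\ell^{-d}\qquad\text{for each }y,$$
while $\int\rho_1^2dy=1/n$. By symmetry in $y$ and $y'$, these pairs contribute at most $Cn^{-1}\ell^{-d}\|u\|_2\|\psi\|_2^2$.

*Step 4: pairs with $0<r(y,y')\le R$.* Let $\Sigma$ be the covariance matrix of $\mathbf Z=(Z_0,Z_1,Z_2)$, and let $\Sigma'$ be that of $(Z_1,Z_2)$. Lemma 2.2 gives $\Sigma\ge(1-\eta)\operatorname{diag}(1,\Sigma')$. Hence the Gaussian variables $N_i=(\Sigma^{-1}\mathbf Z)_i$, $i=1,2$, have variances $(\Sigma^{-1})_{ii}\le C/(1-\rho^2)$.

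Integrating by parts against the density of $\mathbf Z$,
$$\mathbb E[u(Z_0)\psi'(Z_1)\psi'(Z_2)]=\mathbb E\big[u(Z_0)\psi(Z_1)\psi(Z_2)\,(N_1N_2-\mathbb E[N_1N_2])\big].$$
By Hölder's inequality and (2.4) with $\theta=1+\eta$, the modulus of this expression is at most
$$\frac{C}{1-\rho^2}\|u\|_s\|\psi(Z_1)\psi(Z_2)\|_s\le\frac C{1-\rho^2}\|u\|_2\|\psi\|_p^2.$$
The same estimate applies with $u=1$, so $|\Gamma|$ obeys this bound too.

Since $d>2$, Lemma 2.1(2) gives
$$\int_{r(y,y')\le R}\frac{dy'}{1-\rho^2}\le C\ell^{-d}.$$
Using $2|\rho_1\rho_2|\le\rho_1^2+\rho_2^2$, these pairs contribute at most $Cn^{-1}\ell^{-d}\|u\|_2\|\psi\|_p^2$. This completes the estimate of (6.5), and the lemma follows from $h(x)^2\le2h_0^2+2h_1^2$. ∎

### 6.3 Interpolation and covariance bounds

For a centered $F\in L^3(\mathbb P)$, define the Zolotarev distance
$$\zeta(F)=\sup_{\|f'''\|_\infty\le1}\big|\mathbb Ef(F)-\mathbb Ef(\|F\|_2Z)\big|.$$
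Clearly $\Delta(F)\le\zeta(F)$. By approximation, the supremum may include all $f$ whose second derivative is $1$-Lipschitz.

**Lemma 6.2.** *For bounded $\psi$ and $0<t_0\le1/2$,*
$$\zeta\big(V(P_{t_0}\psi)\big)\le Cn^{-1/2}\log(1/t_0)\big(\ell^{-1}\|\psi\|_p^3+\ell^{-2}\|\psi\|_3^3\big).$$

**Proof.** Put $\psi_t=P_t\psi^\sharp$, $V_t=V(\psi_t)$ and $\sigma_t=\|V_t\|_2$. For $t>0$ the function $\psi_t$ satisfies the hypotheses of Lemma 6.1. Let $h_t$ be the corresponding field. For $|f'''|\le1$ and $t\ge t_0$, set
$$\Phi(t)=\mathbb Ef\Big(V_t+\sqrt{\sigma_{t_0}^2-\sigma_t^2}\,Z\Big).$$
We must estimate $|\Phi(t_0)-\Phi(\infty)|$.

We have $\partial_tV_t=LV_t$ and $\partial_t\sigma_t^2=-2\mathbb E|DV_t|^2$. Integration by parts gives
$$\Phi'(t)=-\operatorname{Cov}\big(k_t(V_t),|DV_t|^2\big),$$
where $k_t(v)=\mathbb Ef''\big(v+\sqrt{\sigma_{t_0}^2-\sigma_t^2}\,Z\big)$ is $1$-Lipschitz.

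Let $a^\tau=e^{-\tau}a+\sqrt{1-e^{-2\tau}}\,a'$, with $a'$ an independent copy of $a$. The covariance identity
$$\operatorname{Cov}(F_1,F_2)=\int_0^\infty e^{-\tau}\,\mathbb E\langle DF_1(a^\tau),DF_2(a)\rangle\,d\tau$$
yields
$$\begin{aligned}|\Phi'(t)|&\le2\sup_\tau\mathbb E\big|\langle D^2V_t(a)\,DV_t(a),DV_t(a^\tau)\rangle\big|\\&=\frac2{\sqrt n}\sup_\tau\mathbb E\Big|\int\psi_t''(T(x))\,h_t(x)\,h_t^\tau(x)\,dx\Big|,\end{aligned}$$
where $h_t^\tau$ is built from $a^\tau$.

Put $u=|\psi_t''|$. We use $2|h_th_t^\tau|\le h_t^2+(h_t^\tau)^2$ and the exchangeability of $(a,a^\tau)$ to obtain
$$|\Phi'(t)|\le n^{-1/2}\sup_\tau\int\mathbb E\big[(u+P_\tau u)(T(x))\,h_t(x)^2\big]dx.$$
Mehler's formula gives
$$\psi_t''(z)=(e^{2t}-1)^{-1}\,\mathbb E\big[\psi^\sharp(e^{-t}z+\sqrt{1-e^{-2t}}Z)H_2(Z)\big].$$
Hence $\|u\|_\theta\le C(e^{2t}-1)^{-1}\|\psi\|_\theta$ for $\theta=2,3$. Now apply Lemma 6.1 and integrate over $t\ge t_0$. ∎

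**Lemma 6.3.** *For $\psi\in L^p(\nu)$ and $\chi\in L^2(\nu)$,*
$$|\mathbb E[V(\psi)V(\chi)]|\le C\ell^{-1}\|\psi\|_p\|\chi\|_{p'}.$$

**Proof.** For $|\rho|\le1$, let $M_\rho$ be the Mehler operator $H_q\mapsto\rho^qH_q$. It is a contraction on $L^p(\nu)$. If $|\rho|\le\rho_0:=(p-1)^{-1/2}$, hypercontractivity gives
$$\|M_\rho\psi^\sharp\|_p\le\|M_{\rho/\rho_0}\psi^\sharp\|_2\le|\rho/\rho_0|^3\|\psi\|_2.$$
Thus $\|M_\rho\psi^\sharp\|_p\le C|\rho|^3\|\psi\|_p$ for all $|\rho|\le1$. Since
$$\mathbb E[V(\psi)V(\chi)]=n\int\langle M_{G(x,y)}\psi^\sharp,\chi\rangle_{L^2(\nu)}\,dy,$$
the claim follows from (6.1). ∎

### 6.4 Proof of Proposition 4.2 for $p>2$

Split $\varphi=\varphi_1+\varphi_2+\varphi_3$, where
$$\varphi_1=\varphi\mathbf 1_{\{|\varphi|\le K_0\}},\qquad\varphi_2=\varphi\mathbf 1_{\{K_0<|\varphi|\le K\}},\qquad\varphi_3=\varphi\mathbf 1_{\{|\varphi|>K\}},$$
and let $V_i=V(\varphi_i)$. Dominated convergence gives $\|\varphi_2\|_p+\|\varphi_3\|_p\to0$. By (6.3), for $i=2,3$,
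$$\sqrt n\,\|\varphi_i\|_s\le C\ell^{-\alpha+1/4},\qquad|c_2(\varphi_i)|\le C\|\varphi_i\|_s=o(\ell^{-\alpha}).\tag{6.6}$$
We shall also use the identity $\frac{d}{dv}\mathbb Ef(\sqrt vZ)=\frac12\mathbb Ef''(\sqrt vZ)$ to compare Gaussian variables.

*Step 1: the largest values.* We have $\|\varphi_3\|_1=o(K^{1-p})$ and $\|\varphi_3\|_{p'}=o(K^{2-p})$. From (2.1), (6.2) and (6.6),
$$\|V_3\|_1\le2\sqrt n\,\|\varphi_3\|_1+|c_2(\varphi_3)|=o(\ell^{-\alpha}).$$
By Lemma 6.3 and (6.2),
$$\big|\mathbb EV^2-\mathbb E(V_1+V_2)^2\big|=\big|\mathbb E[V(2\varphi-\varphi_3)V_3]\big|=o(\ell^{-\alpha}).$$
Hence $\Delta(V)\le\Delta(V_1+V_2)+o(\ell^{-\alpha})$.

*Step 2: the moderate values.* Take $t_0=\ell^{-2d}$ and $W=V(P_{t_0}\varphi_1)$. Since $(1-e^{-qt_0})^2\le qt_0$, (2.3) gives $\|W-V_1\|_2\le C\ell^{-d}$. It therefore suffices to prove that
$$\zeta(W+V_2)=o(\ell^{-\alpha}).\tag{6.7}$$
We have $\|\varphi_1\|_3^3\le CK_0^{3-p}$. Lemma 6.2 and (6.2) give
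$$\zeta(W)\le C\log\ell\,\big(\ell^{-\alpha-1}+\ell^{-\alpha-(3-p)/8}\big)=o(\ell^{-\alpha}).\tag{6.8}$$

*Step 3: the intermediate values.* We claim that
$$\mathbb E|V_2|\le C\ell^{-\alpha+1/4},\qquad\mathbb E|V_2|^3=o(\ell^{-\alpha}).\tag{6.9}$$
The first bound follows from (2.1) and (6.6).

For the second, put $u=|\varphi_2|$ and expand $\mathbb E\big(\int u(T(x))dx\big)^3$ as an integral over triples of points. Either all mutual $r$-distances are at most $2R$, or some point is farther than $R$ from both others. This leaves three cases.

- Triples with all distances at most $2R$ have measure at most $C\ell^{-2d}$. Hölder's inequality bounds the integrand by $\|u\|_3^3$.
- Triples with one isolated point and the other two within distance $R$ have measure at most $C\ell^{-d}$. By (2.4), the integrand is at most $\|u\|_s\|u\|_p^2$.
- For the remaining triples, two applications of (2.4) bound the integrand by $\|u\|_s^3$.

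Since $\|u\|_3^3=o(K^{3-p})$, equations (2.1), (6.2) and (6.6) give
$$\begin{aligned}\mathbb E|V_2|^3&\le Cn^{3/2}\big(\ell^{-2d}\|u\|_3^3+\ell^{-d}\|u\|_s+\|u\|_s^3\big)+C|c_2(\varphi_2)|^3\\&=o(\ell^{-\alpha})+O(\ell^{-\alpha-3/4})+O(\ell^{-3\alpha+3/4}).\end{aligned}$$
As $\alpha>1$, this proves (6.9).

*Step 4: conclusion.* Let $|f'''|\le1$. Subtracting a quadratic polynomial does not change the difference defining $\zeta$, so we may assume $f(0)=f'(0)=f''(0)=0$. Then $|f''(x)|\le|x|$ and
$$|f(x+y)-f(x)|\le|y|(x^2+y^2).$$

By (2.3), both $\|W\|_2$ and $\|W+V_2\|_2$ are $O(\ell^{-1/2})$. By Lemma 6.3, their squares differ by at most
$$C\ell^{-1}\|\varphi_2\|_{p'}\le C\ell^{-1}K_0^{2-p}\le C\ell^{-\alpha+1/8}.$$
The corresponding Gaussian expectations of $f$ thus differ by $O(\ell^{-\alpha-3/8})$. It follows that
$$\zeta(W+V_2)\le\zeta(W)+\mathbb E[W^2|V_2|]+\mathbb E|V_2|^3+O(\ell^{-\alpha-3/8}).$$

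Only the mixed moment remains. Put $\lambda=\ell^{-1/4}$, and use $(|x|-\lambda)_+^3/6$ as a test function in (6.8). Since $\|W\|_2=O(\ell^{-1/2})$,
$$\mathbb E(|W|-\lambda)_+^3\le6\,\zeta(W)+\mathbb E(\|W\|_2|Z|-\lambda)_+^3=o(\ell^{-\alpha}).$$
Hölder's inequality and (6.9) now give
$$\mathbb E[W^2|V_2|]\le2\lambda^2\,\mathbb E|V_2|+2\,\|(|W|-\lambda)_+\|_3^2\,\|V_2\|_3=o(\ell^{-\alpha}).$$
This proves (6.7), and with it Proposition 4.2. ∎
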